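\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Large deviations with a slow site]{Large deviations for the exclusion process\\ with a slow site and with general slow defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the dynamical large deviation principle, jointly for density and current, for the symmetric simple exclusion process on a ring of $n$ sites with a slow site, which particles enter at rate one and leave at rate $g(n)$. Every bounded $g$ with $ng(n)\to\alpha\in[0,\infty]$ is covered. For $\alpha=\infty$ the slow site is invisible, and for $\alpha=0$ it is a wall. In between it adds to the rate function a Poissonian boundary term with a density-dependent conductance. The case $\alpha<\infty$ follows from a general theorem on slow local defects, which may carry an internal state, break reversibility, and create or destroy particles. Their boundary Hamiltonian is the principal eigenvalue of a finite matrix. The zeros of the rate function show that the hydrodynamic equation conjectured by Franco, Gon\c calves and Sch\"utz is correct for $\alpha=\infty$ and incorrect at criticality.
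\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hydrodynamic limit describes the typical evolution of a particle system. Macroscopic fluctuation theory \cite{mft} asks for more: the exponential cost of every other evolution. For the symmetric simple exclusion process (SSEP) the cost in the bulk is well understood, both for the density \cite{kov,kl} and for the current \cite{bdgjl}.

A microscopic defect may add a boundary condition to the hydrodynamic equation, and it then adds a boundary term to the cost. This term carries more information than the boundary condition. It describes all the fluctuations of the flow through the defect, and it distinguishes defects whose hydrodynamic equations coincide. The question studied here is which boundary term a given microscopic defect produces.

Our starting point is the SSEP with a \emph{slow site}, introduced by Franco, Gon\c calves and Sch\"utz \cite{fgs}. Particles move on a ring of $n$ sites and jump to each empty neighbor at rate one, except that jumps out of the origin have rate $g(n)$. In \cite{fgs} the heat equation was derived with periodic boundary conditions for $g(n)=1+o(1)$, and with Neumann conditions for $g(n)=\alpha n^{-\beta}$, $\beta>1$. For the remaining exponents it was conjectured that $\beta<1$ gives periodic conditions, and that $\beta=1$ gives a linear Robin condition with conductance $\alpha/2$. The critical case is still listed as open in \cite{ffg}.

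We obtain the large deviation principle in all these regimes. When $ng(n)\to\alpha\in(0,\infty)$, the boundary term is the Legendre transform in $\lambda$ of
\[
\alpha\,\kappa(a,b)\,\big[\,b(1-a)(e^{\lambda}-1)+a(1-b)(e^{-\lambda}-1)\,\big],
\]
where $a$ and $b$ are the densities to the right and to the left of the origin. The function $\kappa$, defined in \eqref{kappa}, is expressed through an SSEP on the half-line. It equals $1/2$ only at full density, and it diverges at zero density.

The mechanism behind this formula is not special to the slow site. We prove the large deviation principle for a general class of defects, which includes \emph{every} irreducible local mechanism acting at rates of order $1/n$. The defect may have finitely many internal states, and neither reversibility nor conservation of mass is required. The boundary Hamiltonian is the principal eigenvalue of a matrix indexed by the internal states. The lower bound holds for all paths, and no uniqueness or convexity property of the boundary problem is assumed.

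The closest earlier results concern a slow \emph{bond}, whose hydrodynamics is in \cite{fgn}, and slow reservoirs. Franco and Neumann \cite{fn} obtained large deviation estimates for one slow bond, assuming uniqueness for the perturbed hydrodynamic equation. Slow reservoirs were treated by Franco, Gon\c calves, Landim and Neumann \cite{fgln}, and a class of non-reversible ones by Landim, Mangi and Salvador \cite{lms}. See \cite{dhs,sjss} for the physics literature. In the rigorous works just cited the defect has no internal state, and the current through it is a local function of order $1/n$. A slow site is different, because it is refilled at rate one, from a side that depends on the whole surrounding configuration.

We follow the exponential tilting scheme of \cite{kov}. Our boundary cost has the form known for empirical flows of Markov chains \cite{bfg}, and paths are regularized by convex combination and time averaging, as in \cite{qrv,blm}. Two further ideas are needed. First, we tilt the \emph{outcomes} of the excursions of the defect instead of its individual jumps. Second, in the lower bound the tilt is a feedback control. It is computed from the densities currently seen by the defect, so as to impose the desired flow. This is what removes the need for a uniqueness theorem.

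The paper is organized as follows. Section \ref{s2} contains the definitions and the results. Section \ref{s3} collects the exponential estimates. The upper and lower bounds for general defects are proved in Sections \ref{s4} and \ref{s5}, and the slow site is treated in Section \ref{s6}. Section \ref{s7} lists open questions, and Section \ref{s8} applies the general theorem to neighboring slow bonds.

\section{Statement of results}\label{s2}

\subsection{The model}
Consider particles on $\bb Z/n\bb Z$, at most one per site. A particle at $x$ jumps to each empty neighbor at rate $1$ if $x\ne0$, and at rate $g(n)>0$ if $x=0$. We assume that
\[
\sup_n g(n)<\infty\qquad\text{and}\qquad ng(n)\to\alpha\in[0,\infty].
\]
Let $\eta_t$ be this process speeded up by $n^2$. Fix $T>0$ and a continuous function $\gamma:[0,1]\to(0,1)$. At time zero the origin is occupied, and the variables $\eta_0(x)$, $1\le x\le n-1$, are independent with means $\gamma(x/n)$.

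Let $\mc M$ be the set of measurable functions $\rho:[0,1]\to[0,1]$, with the weak topology. The empirical density $\rho^n_t\in\mc M$ equals $\eta_t(x)$ on $[x/n,(x+1)/n)$ for $1\le x\le n-1$, and vanishes elsewhere. Thus $u=0$ and $u=1$ are the right and left sides of the origin. Let $nJ^n_t$ be the number of jumps from $0$ to $1$ up to time $t$, minus the number of jumps from $1$ to $0$. Path spaces over $[0,T]$ carry the Skorohod topology. All large deviation principles have speed $n$ and rate functions with compact level sets.

\subsection{Large deviations for the slow site}
Write $\la\cdot,\cdot\ra$ for the inner product of $L^2[0,1]$, $\mc H^1$ for the Sobolev space $H^1(0,1)$, and $\chi(\rho)=\rho(1-\rho)$. Put
\[
S(\rho\,|\,\gamma)=\int_0^1\Big[\rho\log\frac\rho\gamma+(1-\rho)\log\frac{1-\rho}{1-\gamma}\Big]du .
\]

\begin{definition}\label{defbulk}
Let $\rho:[0,T]\to\mc M$ and $J^0,J^1:[0,T]\to\bb R$ be continuous, with $J^0_0=J^1_0=0$. Suppose that $\rho\in L^2(0,T;\mc H^1)$, and that there is $F\in L^2([0,T]\times[0,1])$ such that, for all $H\in\mc H^1$ and $t\le T$,
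\begin{equation}\label{weak}
\la\rho_t,H\ra-\la\rho_0,H\ra=\int_0^t\la F_s-\p_u\rho_s,\p_uH\ra\,ds+J^0_tH(0)+J^1_tH(1).
\end{equation}
The function $F$ is then unique, and the \emph{bulk cost} is
\[
\mc B(\rho,J^0,J^1)=S(\rho_0\,|\,\gamma)+\int_0^T\!\!\int_0^1\frac{F^2}{4\chi(\rho)}\,du\,dt ,
\]
with $0/0=0$. For all other paths $\mc B=\infty$.
\end{definition}

Here $J^i_t$ is the mass that has entered through the end $u=i$.

Let $\zeta_t$ be the SSEP on $\{1,2,\dots\}$ with a closed boundary. Start it with site $1$ occupied, and the other sites occupied independently with probability $a$. Define
\begin{equation}\label{kappa}
v_a(t)=\bb E\exp\Big\{-\int_0^t\zeta_s(1)\,ds\Big\},\qquad
\kappa(a,b)=\int_0^\infty v_a(t)\,v_b(t)\,dt ,
\end{equation}
and
\[
\omega(a,b,\lambda)=b(1-a)(e^\lambda-1)+a(1-b)(e^{-\lambda}-1).
\]
We shall see that $\kappa$ is finite except at $(0,0)$, where we set $\kappa\omega=0$. For $\alpha<\infty$ let
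\begin{equation}\label{Ialpha}
I_\alpha(\rho,J)=\mc B(\rho,J,-J)+\int_0^T\sup_{\lambda\in\bb R}\Big\{\lambda\dot J_t-\alpha\,(\kappa\omega)\big(\rho_t(0),\rho_t(1),\lambda\big)\Big\}dt
\end{equation}
if $J$ is absolutely continuous, and $I_\alpha=\infty$ otherwise. In particular $I_0$ is finite only if $J\equiv0$. Finally, let $I_\infty(\rho,J)=\mc B(\rho,J,-J)$ if $\rho_t(0)=\rho_t(1)$ for almost every $t$, and $I_\infty=\infty$ otherwise. This is the rate function of the ring without defect.

\begin{theorem}\label{thsite}
For every $\alpha\in[0,\infty]$, the pair $(\rho^n,J^n)$ satisfies the large deviation principle with rate function $I_\alpha$.
\end{theorem}

\begin{corollary}\label{corhydro}
The path $\rho^n$ converges in probability to the unique weak solution of $\p_t\rho=\p_u^2\rho$, $\rho_0=\gamma$, with periodic boundary conditions if $\alpha=\infty$, and with
\begin{equation}\label{robin}
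\p_u\rho_t(0)=\p_u\rho_t(1)=\alpha\,\kappa\big(\rho_t(0),\rho_t(1)\big)\,\big(\rho_t(0)-\rho_t(1)\big)
\end{equation}
if $\alpha<\infty$. Moreover $\kappa(1,1)=1/2$, $\kappa>1/2$ elsewhere, and $\kappa(a,b)\to\infty$ as $(a,b)\to(0,0)$. If $0<\alpha<\infty$ and $\gamma(0)\neq\gamma(1)$, the limit does not solve the equation conjectured in \cite{fgs}, in which $\kappa$ is replaced by $1/2$.
\end{corollary}

A weak solution of \eqref{robin} means a path $\rho\in L^2(0,T;\mc H^1)$ with values in $\mc M$ that satisfies \eqref{weak} with $F=0$, $J^1=-J^0$, and $-\dot J^0$ equal to the right side of \eqref{robin}. That right side is zero when both traces vanish.

\subsection{General slow defects}
The bulk is now $\{1,\dots,n-1\}$, and the contents of neighboring sites are exchanged at rate one. The defect has an \emph{internal state} $\sigma$ in a finite set $\Sigma$. Fix $R\ge1$, and call \emph{pattern} the restriction $\xi$ of $\eta$ to the first $R$ and the last $R$ sites.

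A \emph{move} $m$ replaces a given pair $(\sigma,\xi)$, at which it is said to be \emph{enabled}, by another given pair $(\sigma',\xi')$. We fix a finite list of moves and a partition $\Sigma=\Sigma_0\cup\Sigma_1$ into \emph{resting} and \emph{excited} states. Moves are of two kinds.
\begin{itemize}
\item A \emph{slow} move starts in $\Sigma_0$. Its rate is $\alpha_m(n)/n$, with $\alpha_m(n)\to\alpha_m\in[0,\infty)$.
\item A \emph{fast} move leads from $\Sigma_1$ to $\Sigma_0$. Its rate is a constant $\alpha_m>0$. Each excited state is the start of at least one fast move.
\end{itemize}
Let $\mf L_n$ be the generator, and $(\sigma_t,\eta_t)$ the process generated by $n^2\mf L_n$. The state $\sigma_0$ is a fixed element of $\Sigma_0$, and $\eta_0$ and $\rho^n$ are as before.

An \emph{episode} consists of a slow move followed, if that move ends in $\Sigma_1$, by the next fast move. Its \emph{type} is $e=(e^-,e^+,\Delta^0_e,\Delta^1_e)$. Here $e^-,e^+\in\Sigma_0$ are the initial and final internal states, and $\Delta^0_e$, $\Delta^1_e$ are the net numbers of particles that its moves add to the first and to the last $R$ sites. An episode that never ends has no type. Let $\mc E$ be the finite set of types with $|\Delta^i_e|\le2R$, excluding the trivial ones, for which $e^-=e^+$ and $\Delta_e=0$. For $e\in\mc E$, let $nQ^n_e(t)$ be the number of episodes of type $e$ begun in $[0,t]$.

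The rates of the types are computed in the \emph{cell process}. In it the bulk is replaced by two half-lines, one for each end, slow moves are suppressed, and time is not speeded up. For a configuration $\zeta$ of the two half-lines let
\[
\varphi_e(\sigma,\zeta)=\sum_{\substack{m\text{ slow,}\\ \text{enabled at }(\sigma,\zeta)}}\alpha_m\,\bb P\big(\text{the episode begun by $m$ has type $e$}\big).
\]
Let $\nu_{a,b}$ be the product measure with density $a$ on the half-line of the end $0$, and $b$ on that of the end $1$. Define
\[
r_e(a,b)=\int\varphi_e(e^-,\zeta)\,\nu_{a,b}(d\zeta),\qquad \mc E_+=\{e\in\mc E:\ r_e\not\equiv0\}.
\]
Let $c(\sigma,\xi)$ be the total rate of the fast moves enabled at $(\sigma,\xi)$, and $\bar c_\sigma(a,b)$ its mean under $\nu_{a,b}$. We assume the following.
\begin{enumerate}
\item[(D1)] Right after a slow move into $\Sigma_1$, some fast move is enabled. In the cell process the episode then lasts longer than $t$ with probability at most $Ct^{-\theta}$, where $C,\theta>0$ do not depend on the configuration.
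\item[(D2)] If $\bar c_\sigma(a,b)=0$ for some $\sigma\in\Sigma_1$ and $(a,b)\in[0,1]^2$, then there is $\sigma'\in\Sigma_0$ such that $r_e(a,b)=0$ whenever $e^-=\sigma'$.
\item[(D3)] The directed graph on $\Sigma_0$ with edges $e^-\to e^+$, $e\in\mc E_+$, is strongly connected.
\end{enumerate}

For $\lambda,q\in\bb R^{\mc E}$ put
\begin{equation}\label{ham}
\begin{split}
\mf h(a,b,\lambda)&=\max_{\sigma\in\Sigma_0}\sum_{e:\,e^-=\sigma}r_e(a,b)\,(e^{\lambda_e}-1),\\
\Phi(a,b,q)&=\sup_\lambda\{\lambda\cdot q-\mf h(a,b,\lambda)\}.
\end{split}
\end{equation}
Let $\mf s(q\,|\,r)=q\log(q/r)-q+r$. By the minimax theorem, for $q\geq0$,
\begin{equation}\label{minimax}
\Phi(a,b,q)=\min_p\sum_{e\in\mc E}\mf s\big(q_e\,\big|\,p_{e^-}\,r_e(a,b)\big),
\end{equation}
where $p$ ranges over the probability vectors on $\Sigma_0$. We call $q$ \emph{balanced} if $\sum_{e^-=\sigma}q_e=\sum_{e^+=\sigma}q_e$ for every $\sigma\in\Sigma_0$.

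For a path $z=(\rho,Q)$ write $J^i=\sum_e\Delta^i_eQ_e$. If $Q(t)=\int_0^tq(s)\,ds$ with $q(s)$ nonnegative and balanced, set
\[
I(z)=\mc B(\rho,J^0,J^1)+\int_0^T\Phi\big(\rho_t(0),\rho_t(1),q(t)\big)\,dt .
\]
Otherwise set $I(z)=\infty$.

\begin{theorem}\label{thgen}
Under {\rm(D1)--(D3)}, $z^n=(\rho^n,Q^n)$ satisfies the large deviation principle with rate function $I$.
\end{theorem}

For $\lambda\in\bb R^2$, let $\Lambda(a,b,\lambda)$ be the largest real eigenvalue of the operator on $\bb R^{\Sigma_0}$ given by
\[
(Af)(\sigma)=\sum_{e:\,e^-=\sigma}r_e(a,b)\big[e^{\lambda\cdot\Delta_e}f(e^+)-f(\sigma)\big].
\]

\begin{corollary}\label{coreig}
The density and the two boundary flows $\sum_e\Delta^i_eQ^n_e$ satisfy the large deviation principle with rate function
\[
\mc B(\rho,J^0,J^1)+\int_0^T\sup_{\lambda\in\bb R^2}\Big\{\lambda^0\dot J^0_t+\lambda^1\dot J^1_t-\Lambda\big(\rho_t(0),\rho_t(1),\lambda\big)\Big\}dt ,
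\]
understood as $\infty$ unless $J^0$ and $J^1$ are absolutely continuous.
\end{corollary}

\begin{remark}
On the hypotheses. If all moves are slow, then (D1) and (D2) are empty. If moreover $\Sigma$ is a single point, so is (D3). Thus arbitrary slow reservoirs and arbitrary slow pumps are covered. Condition (D2) says that, at densities where the defect could get stuck in an excited state, it could equally well stay idle in a resting one.
\end{remark}

\begin{remark}
On the constants. Below, $C$ denotes finite constants that do not depend on $n$ and may change from line to line.
\end{remark}

\section{Exponential estimates}\label{s3}

In Sections \ref{s3}--\ref{s5} we work with a general defect.

\subsection{The effective rates}

\begin{lemma}\label{lemrates}
For $t\ge1$, $\varphi_e$ is within $Ct^{-\theta}$, in the supremum norm, of a function of $\sigma$ and of at most $Ct$ sites. The function $r_e$ is H\"older continuous on $[0,1]^2$. If $e\in\mc E_+$, there are $c_0,L>0$ such that
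\begin{equation}\label{rlow}
r_e(a,b)\ge c_0\min\{a,1-a,b,1-b\}^L .
\end{equation}
\end{lemma}

\begin{proof}
Cut both half-lines at distance $C_0t$ from the defect, and run the cut and uncut processes with the same Poisson clocks. A discrepancy created at a cut must cross the bonds one after the other. Hence, for $C_0$ large, the two processes have the same internal state and pattern up to time $t$, outside an event of probability $Ce^{-t}$. Together with (D1), this gives the first claim.

It follows that
\[
|r_e(a,b)-r_e(a',b')|\le Ct\,(|a-a'|+|b-b'|)+Ct^{-\theta},
\]
and optimizing in $t$ gives H\"older continuity. It also follows that $\varphi_e$ is continuous. If it is not identically zero, it is therefore bounded below on a cylinder set, which gives \eqref{rlow}.
\end{proof}

Let $\ell_n=\lfloor\sqrt n\rfloor$. For a bulk configuration $\eta$, we define $\varphi_e(\sigma,\eta)$ by reading $\ell_n$ sites from each end and completing the half-lines with zeros. We denote by $a^n$ and $b^n$ the averages of $\eta$ over these two blocks.

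\subsection{An exponential identity}
Let $\mc T$ be the set of smooth functions $H$ on $[0,T]\times[0,1]$ such that $\p_uH$ vanishes for $u$ near $0$ and $1$. For $H\in\mc T$ put
\[
\ell_H(z)=\la\rho_T,H_T\ra-\la\rho_0,H_0\ra-\int_0^T\la\rho_s,\p_sH_s+\p_u^2H_s\ra\,ds-\sum_{i=0,1}\int_0^TH_s(i)\,dJ^i_s ,
\]
the last integrals being defined by parts. Let $G\in C[0,1]$, and let $\lambda=(\lambda_e(s))$ be a bounded predictable process. With $\chi_x(\eta)=\frac12(\eta(x)-\eta(x+1))^2$, define
\begin{align*}
\mc G^0_G&=\la\rho^n_0,G\ra-\int_0^1\log(1-\gamma+\gamma e^G)\,du,\\
\mc G^1_H&=\ell_H(z^n)-\int_0^T\frac1n\sum_x(\p_uH_s)^2(\tfrac xn)\,\chi_x(\eta_s)\,ds,\\
\mc G^2_\lambda&=\sum_e\int_0^T\lambda_e\,dQ^n_e-\sum_e\int_0^T\varphi_e(\sigma_s,\eta_s)(e^{\lambda_e(s)}-1)\,ds ,
\end{align*}
and $\mc G_{G,H,\lambda}=\mc G^0_G+\mc G^1_H+\mc G^2_\lambda$.

\begin{proposition}\label{propid}
We have $n^{-1}\log\bb E\exp\{n\mc G_{G,H,\lambda}\}\to0$. The process $\lambda$ may depend on $n$, provided that it is uniformly bounded.
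\end{proposition}

\begin{proof}
Let $\delta_x(s)=H_s(\frac{x+1}n)-H_s(\frac xn)$, and let $W^x$ be the net number of bulk jumps from $x$ to $x+1$. Consider the mean-one martingale
\begin{align*}
M^H_t=\exp\sum_x\Big\{\int_0^t\delta_x\,dW^x-n^2\!\int_0^t\Big[&\eta_s(x)(1-\eta_s(x+1))(e^{\delta_x}-1)\\
&+\eta_s(x+1)(1-\eta_s(x))(e^{-\delta_x}-1)\Big]ds\Big\}.
\end{align*}
Under the law $\bb P^H=M^H_T\,\bb P$, the bulk rates are multiplied by $e^{\pm\delta_x}$ up to time $T$.

The sum $\sum_xH_s(x/n)\eta_s(x)$ changes by $\pm\delta_x$ at a bulk jump. At a move it changes by $H_s(0)$ and $H_s(1)$ times the numbers of particles added at the two ends. Recording each fast move at the starting time of its episode causes a total error $O(1)$, because episodes occupy disjoint time intervals. A Taylor expansion and a summation by parts then give $\log M^H_T=n\mc G^1_H+O(1)$.

Define $\varphi^n_e(s,\sigma,\eta)$ like $\varphi_e$, but with the coefficients $\alpha_m(n)$, and with the probability of the type computed under $\bb P^H$ for an episode begun at time $s$. The tilt vanishes at a macroscopic distance from the ends. So the coupling in Lemma \ref{lemrates} shows that $\varphi^n_e-\varphi_e\to0$ uniformly. Let
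\[
Z_t=\bb E^H\Big[\exp\Big\{n\sum_e\int_0^t\lambda_e\,dQ^n_e\Big\}\,\Big|\,\mc F_t\Big]\,
\exp\Big\{-n\sum_e\int_0^t\varphi^n_e\,(e^{\lambda_e}-1)\,ds\Big\},
\]
where $(\mc F_t)$ is the natural filtration.

While the defect is excited, the second factor is constant and the first is the conditional expectation of a fixed random variable. While it is resting, an enabled slow move $m$ occurs at rate $n\alpha_m(n)$, and it multiplies the first factor by
\[
1+\sum_e\bb P^H(\text{type }e\mid m)\,(e^{\lambda_e}-1).
\]
The second factor compensates these jumps exactly. Thus $Z$ is a local martingale under $\bb P^H$. It is a martingale, since the number of episodes is dominated by a Poisson variable of mean $Cn$.

Hence $\bb E^H[\exp\{n\mc G^2_\lambda\}\mid\mc F_0]=e^{o(n)}$, uniformly in the initial configuration. Finally $\bb E\exp\{n\mc G^0_G\}=e^{o(n)}$, by independence.
\end{proof}

\subsection{Dirichlet form}
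Let $\nu_n$ be the product of the uniform law on bulk configurations with the weight $w(\sigma)$, equal to $1$ on $\Sigma_0$ and to $1/n$ on $\Sigma_1$. In this subsection and the next, $\|\cdot\|$ is the norm of $L^2(\nu_n)$, except where $L^2[0,1]$ is indicated. Let $f^{x,y}$ be $f$ composed with the exchange of $\eta(x)$ and $\eta(y)$, and put $\mf D(f)=\frac12\sum_x\|f^{x,x+1}-f\|^2$.

\begin{lemma}\label{lemFK}
There is $C$ such that, for every bounded function $V_s(\sigma,\eta)$,
\begin{equation}\label{FK}
\frac1n\log\bb E\,e^{\,n\int_0^TV_s\,ds}\le C+\int_0^T\sup_{\|f\|=1}\Big\{\nu_n(V_sf^2)-n\mf D(f)-\frac n4\,\nu_n(cf^2)\Big\}ds .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{form}
\nu_n(f\,\mf L_nf)\le-\mf D(f)-\tfrac14\nu_n(cf^2)+\tfrac Cn\|f\|^2 .
\end{equation}
The bulk contributes $-\mf D(f)$. Put $h=\sqrt w\,f$. A move $m$ from $\sigma$ to $\sigma'$ is a bijection between two sets of configurations $A$ and $B$. It contributes its rate times
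\[
\sqrt{w(\sigma)/w(\sigma')}\int_Ah\cdot(h\circ m)-\int_Ah^2 ,
\]
where the integrals are with respect to the uniform law.

The negative terms of the fast moves add up to $-\nu_n(cf^2)$. Moves inside $\Sigma_0$ contribute at most $(C/n)\|f\|^2$. Every other cross term has a coefficient $O(n^{-1/2})$. One of its two factors is evaluated on a set where $c$ is bounded below: this is $A$ for a fast move, and $B$, by (D1), for a slow one. Such a term is at most $\delta\,\nu_n(cf^2)+(C_\delta/n)\|f\|^2$ for any $\delta>0$. This proves \eqref{form}.

Now let $U_s$ be the expectation of $\exp\{n\int_s^TV\}$, as a function of the state at time $s$. Then $-\p_sU=(n^2\mf L_n+nV_s)U$. Take the inner product with $U$, and apply \eqref{form} and Gronwall's inequality to bound $\|U_0\|$. Since every state has $\nu_n$-mass at least $2^{-n}/n$, \eqref{FK} follows.
\end{proof}

\subsection{Replacement lemmas}
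Call random variables $Y_n$ \emph{negligible} if $n^{-1}\log\bb P(|Y_n|>\delta)\to-\infty$ for every $\delta>0$. If they also depend on $\eps$, we require this in the limit $n\to\infty$ and then $\eps\to0$. For $\rho\in\mc M$, let $\rho^\eps(u)$ be the average of $\rho$ over $[u,u+\eps]$ if $u\le1/2$, and over $[u-\eps,u]$ if $u>1/2$.

\begin{lemma}\label{lemrep}
Let $\Psi_n(s,\sigma,a,b)$ be uniformly bounded measurable functions, and let $K$ be continuous with compact support in $[0,T]\times(0,1)$. The integrals over $[0,T]$ of the following quantities are negligible:
\begin{enumerate}
\item[(i)] $\Psi_n(s,\sigma_s,a^n_s,b^n_s)\,\big[\varphi_e(\sigma_s,\eta_s)-\one\{\sigma_s=e^-\}\,r_e(a^n_s,b^n_s)\big]$;
\item[(ii)] $\bar c_{\sigma_s}(a^n_s,b^n_s)$;
\item[(iii)] $|a^n_s-\rho^{n,\eps}_s(0)|+|b^n_s-\rho^{n,\eps}_s(1)|$;
\item[(iv)] $n^{-1}\sum_xK_s(\frac xn)\,\big[\chi_x(\eta_s)-\chi(\rho^{n,\eps}_s(\frac xn))\big]$.
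\end{enumerate}
\end{lemma}

\begin{proof}
The exchange of $x<y$ is a product of fewer than $2(y-x)$ neighboring exchanges, in which each bond is used at most twice. Hence
\[
\|f^{x,y}-f\|^2\le8(y-x)\,\mf D(f).
\]

Take one interval, or two disjoint intervals, of $\ell$ sites each. Let $\phi$ be a function of $\sigma$ and of $k$ sites in these intervals. Let $\bar\phi$ be its mean when the sites are independent, each with the empirical density of its interval. Let $\Psi$ be a function of $\sigma$ and of these densities. We claim that, if $|\phi|,|\Psi|\le1$ and $\|f\|=1$, then
\begin{equation}\label{swap}
\big|\nu_n\big(\Psi\,(\phi-\bar\phi)f^2\big)\big|\le C_k\big(\sqrt{\ell\,\mf D(f)}+1/\ell\big).
\end{equation}

Let $\pi$ be a product of at most $k$ exchanges, each inside one of the intervals. It preserves $\nu_n$ and $\Psi$. So replacing $\phi$ by $\phi\circ\pi$ changes $\nu_n(\Psi\phi f^2)$ by at most $2\|f\circ\pi-f\|\le C_k\sqrt{\ell\,\mf D(f)}$. Choose $\pi$ at random, so that $\phi\circ\pi$ reads uniformly chosen distinct sites of the respective intervals. Sampling with and without replacement differ by at most $C_k/\ell$, and \eqref{swap} follows.

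Suppose now that $|\nu_n(V_sf^2)|\le\beta_1\sqrt{n\mf D(f)}+\beta_2$ for all normalized $f$. Applying \eqref{FK} to $\pm AV$ gives
\[
\frac1n\log\bb P\Big(\Big|\int_0^TV_s\,ds\Big|>\delta\Big)\le C-A\delta+T\Big(\frac{A^2\beta_1^2}4+A\beta_2\Big).
\]
As $A$ is arbitrary, the integral is negligible whenever $\beta_1,\beta_2\to0$.

This proves (i), with $\ell=\ell_n$, after approximating $\varphi_e$ uniformly by local functions. It proves (iv), with $\ell=\lfloor\eps n\rfloor$. For (ii), replace $\bar c$ by $c$ in the same way, and apply \eqref{FK} to $V=Ac$, for which the supremum is nonpositive when $n\ge4A$.

For (iii), let $\bar a$ be the density of the first $\lfloor\eps n\rfloor$ sites. Write $(a^n-\bar a)^2$ as the average of $(\eta(x)-\bar a)(\eta(y)-\bar a)$ over $x,y\le\ell_n$. Apply \eqref{swap} to the terms with $x\ne y$, whose means vanish. The diagonal terms contribute at most $1/\ell_n$. The other end is identical.
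\end{proof}

\begin{lemma}\label{lemenergy}
There is $C$ such that, for every smooth $K$ with compact support in $[0,T]\times(0,1)$,
\[
\limsup_{n\to\infty}\frac1n\log\bb E\exp\Big\{n\int_0^T\Big[\la\rho^n_s,\p_uK_s\ra-\tfrac12\la K_s,K_s\ra\Big]ds\Big\}\le C .
\]
\end{lemma}

\begin{proof}
Up to $O(1/n)$, $\la\rho^n,\p_uK\ra$ equals $\sum_xK(\frac xn)(\eta(x)-\eta(x+1))$. For $\|f\|=1$ we have $|\nu_n((\eta(x)-\eta(x+1))f^2)|\le\|f^{x,x+1}-f\|$. The mean of the sum against $f^2$ is thus at most $n\mf D(f)+\frac1{2n}\sum_xK(\frac xn)^2$. Now apply \eqref{FK}.
\end{proof}

\subsection{Exponential tightness}\label{sstight}
The increments of $nQ^n_e$ are dominated by those of a Poisson process of rate $Cn$. For $H\in C^\infty_c(0,1)$ and $A>0$, Doob's inequality for $M^{\pm AH}$ gives
\[
\bb P\Big(\sup_{s\le t\le s+\tau}|\la\rho^n_t-\rho^n_s,H\ra|>\delta\Big)\le C\exp\big\{-n\big[A\delta-C(A+A^2)\tau\big]\big\}.
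\]
So the moduli of continuity of $Q^n$ and of $\la\rho^n,H\ra$ are negligible as $n\to\infty$ and then $\tau\to0$. Countably many such $H$ determine the topology of the compact space $\mc M$. As in \cite[Chapter 10]{kl}, it follows that $z^n$ is exponentially tight.

\section{The upper bound}\label{s4}

Define the local upper rate
\[
\hat I(z)=-\inf_{U}\limsup_{n\to\infty}\frac1n\log\bb P(z^n\in U),
\]
the infimum being over the neighborhoods of $z$. By exponential tightness, the upper bound for closed sets follows from the next statement.

\begin{proposition}\label{propup}
We have $\hat I\ge I$.
\end{proposition}

\begin{proof}
Suppose that $\hat I(z)<\infty$. The jumps of $z^n$ and its defect of balance are $O(1/n)$. Hence $z$ is continuous, $Q$ starts at zero and is nondecreasing, and $Q(t)$ is balanced for every $t$.

By Lemma \ref{lemenergy} and Chebyshev's inequality,
\[
\int_0^T\Big[\la\rho_s,\p_uK_s\ra-\tfrac12\la K_s,K_s\ra\Big]ds\le\hat I(z)+C
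\]
for all $K$. Therefore $\rho\in L^2(0,T;\mc H^1)$. In particular $\rho^\eps_s(i)\to\rho_s(i)$ for $i=0,1$ and almost every $s$.

Fix $G$, $H$ and a smooth deterministic $\lambda$. For each $\delta>0$ there is $C_\delta$ such that, for all $s,\sigma,a,b$,
\[
\sum_e\one\{\sigma=e^-\}\,r_e(a,b)(e^{\lambda_e(s)}-1)\le\mf h(a,b,\lambda(s))+\delta+C_\delta\,\bar c_\sigma(a,b).
\]
For $\sigma\in\Sigma_0$ this is the definition of $\mf h$. For $\sigma\in\Sigma_1$ the left side vanishes, and $\mf h\ge0$ wherever $\bar c_\sigma=0$, by (D2). The inequality then follows by compactness.

Combining this with Lemma \ref{lemrep}, we obtain, up to a negligible error, $\mc G_{G,H,\lambda}\ge\mc G^\eps(z^n)-T\delta$, where
\begin{align*}
\mc G^\eps(z)={}&\la\rho_0,G\ra-\int_0^1\log(1-\gamma+\gamma e^G)\,du+\ell_H(z)-\int_0^T\la\chi(\rho^\eps_s),(\p_uH_s)^2\ra\,ds\\
&+\int_0^T\lambda\cdot dQ-\int_0^T\mf h\big(\rho^\eps_s(0),\rho^\eps_s(1),\lambda(s)\big)\,ds .
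\end{align*}
The functional $\mc G^\eps$ is continuous at $z$. Proposition \ref{propid} and Chebyshev's inequality give $\hat I(z)\ge\lim_{\eps\to0}\mc G^\eps(z)$. In this limit $\rho^\eps$ is replaced by $\rho$. It remains to optimize separately over $G$, $H$ and $\lambda$.

The supremum over $G$ is $S(\rho_0\,|\,\gamma)$.

The supremum over $H$ is finite. By the Riesz theorem, $\ell_H(z)=\int_0^T\la F,\p_uH\ra\,ds$ with $F=2\chi(\rho)E$ and $E\in L^2(\chi(\rho)\,du\,ds)$. The supremum equals $\iint F^2/4\chi(\rho)$. Integrating by parts in $u$, approximating indicators of time intervals, and using the density in $\mc H^1$ of the smooth functions that are constant near the ends, we get \eqref{weak}.

For $\lambda$, note that $\mf h\le C\sum_ee^{\lambda_e}$. Let $\lambda_e$ approximate $A\one_O$, with $O\subset[0,T]$ open. Then
\[
A\int_OdQ_e\le\hat I(z)+C(T+e^A|O|),
\]
so $Q_e$ is absolutely continuous. By dominated convergence we may now use any bounded measurable $\lambda$. Choosing $\lambda(s)$ nearly optimal in \eqref{ham} among vectors of norm at most $A$, and letting $A\to\infty$, we obtain $\int_0^T\Phi(\rho_s(0),\rho_s(1),q(s))\,ds$.
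\end{proof}

\section{The lower bound}\label{s5}

From now on $\|\cdot\|$ is the norm of $L^2[0,1]$. For a path $z$ of finite cost and a measurable family $p(t)$ of probability vectors on $\Sigma_0$, let
\[
I(z,p)=\mc B(\rho,J^0,J^1)+\sum_e\int_0^T\mf s\big(q_e\,\big|\,p_{e^-}\,r_e(\rho_t(0),\rho_t(1))\big)\,dt .
\]
By \eqref{minimax} and measurable selection, $I(z)=\min_pI(z,p)$.

\subsection{Regular paths}

\begin{lemma}\label{lemL2}
Let $w\in L^2(0,T;\mc H^1)$ be bounded. Suppose that, for all $H\in\mc H^1$ and all $t$,
\[
\la w_t-w_0,H\ra=\int_0^t\big[\la K_s,\p_uH\ra+k^0_sH(0)+k^1_sH(1)\big]ds,
\]
with $K\in L^2$ and $k^0,k^1\in L^1$. Then
\[
\|w_t\|^2-\|w_0\|^2=2\int_0^t\big[\la K_s,\p_uw_s\ra+k^0_sw_s(0)+k^1_sw_s(1)\big]ds .
\]
In particular $t\mapsto w_t$ is continuous in $L^2[0,1]$.
\end{lemma}

\begin{proof}
Let $P_\tau$ be the Neumann heat semigroup. Expanding in cosines gives the identity with $\|P_\tau w\|^2$ on the left, and with $P_{2\tau}w$ in place of $w$ on the right. The operators $P_\tau$ are contractions in $\mc H^1$ and in $L^\infty$, and they converge strongly to the identity in $\mc H^1$. Let $\tau\to0$, using dominated convergence.
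\end{proof}

\begin{definition}
A pair $(z,p)$ of finite cost is \emph{regular} if:
\begin{itemize}
\item $\delta\le\rho\le1-\delta$ for some $\delta>0$, $\rho_0$ is continuous, and $\sup_t\|F_t\|<\infty$;
\item the functions $p_\sigma$, $\sigma\in\Sigma_0$, and $q_e$, $e\in\mc E_+$, are continuous and strictly positive.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemdense}
If $I(z)<\infty$, there are regular pairs $(z_k,p_k)$ such that $z_k\to z$ and $\limsup_kI(z_k,p_k)\le I(z)$.
\end{lemma}

\begin{proof}
Choose $p$ with $I(z,p)=I(z)$. Extend $z$ to $[0,T+1]$ by the Neumann heat flow, with $q=0$ and $p$ constant. The cost remains finite. Since $q_e=0$ for $e\notin\mc E_+$, we only consider $e\in\mc E_+$. We use the identity
\begin{equation}\label{split}
\mf s(q\,|\,pr)=\mf s(q\,|\,p)-q\log r+p\,(r-1).
\end{equation}
As $\mf s\ge0$ and $r_e$ is bounded, finiteness of the cost implies that $\mf s(q_e\,|\,p_{e^-})$ and $q_e|\log r_e|$ are integrable along the path. The functions $\mf s$, $S(\cdot\,|\,\gamma)$ and $(\rho,F)\mapsto F^2/\chi(\rho)$ are convex, and the constraint \eqref{weak} is linear.

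\emph{Step 1: moving into the interior.} By (D3) there is a balanced vector $q^*$ that is positive exactly on $\mc E_+$. Put $j^i=\sum_e\Delta^i_eq^*_e$. Take $q^*$ so small that
\[
\rho^*_t\equiv\tfrac12+t(j^0+j^1)\in[\tfrac14,\tfrac34]\qquad\text{for }t\le T+1 .
\]
This path satisfies \eqref{weak} with $F^*(u)=j^0-u(j^0+j^1)$. Let $p^*$ be uniform, and replace $(z,p)$ by $(1-\eps)(z,p)+\eps(z^*,p^*)$.

As $\eps\to0$, the convex parts of the cost have the correct upper limit, and the last term of \eqref{split} converges. For the middle term, let $r$ and $r'$ be the values of $r_e$ at a given time before and after the replacement. Let $\vartheta$ be the H\"older exponent of $r_e$. Then
\[
|r'-r|\le C_1\eps^\vartheta\qquad\text{and, by \eqref{rlow},}\qquad r'\ge c_0(\eps/4)^L .
\]
If $r\ge2C_1\eps^\vartheta$, then $r'\ge r/2$. Otherwise $r'\ge r^{L/\vartheta}/C$. In both cases
\[
|\log r'|\le C(1+|\log r|).
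\]
So $\int q_e\log r'\,dt\to\int q_e\log r\,dt$, by dominated convergence. The remaining part, $\eps q^*_e\log r'$, is $O(\eps\log\frac1\eps)$.

\emph{Step 2: averaging in time.} Fix $\eps$. Replace $\rho_t$, $F_t$, $q(t)$ and $p(t)$ by their averages over $[t,t+\tau]$. The resulting pair is regular on $[0,T]$, and the path converges as $\tau\to0$.

By Jensen's inequality, the convex time integrals have the correct upper limit. The initial profile converges in $L^2$ by Lemma \ref{lemL2}, so its entropy converges. Finally, $r_e$ is now bounded below along the paths, and $q$, $p$ and the traces of $\rho$ converge in $L^1(0,T)$. Hence the last two terms of \eqref{split} converge.
\end{proof}

\subsection{Feedback tilt}

\begin{proposition}\label{proplow}
If $(z,p)$ is regular and $U$ is a neighborhood of $z$, then
\[
\liminf_{n\to\infty}\frac1n\log\bb P(z^n\in U)\ge-I(z,p).
\]
\end{proposition}

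\begin{proof}
\emph{Step 1: the tilted measure.} Let $E=F/2\chi(\rho)$, so that $\sup_t\|E_t\|<\infty$. Given $\beta>0$, choose $H\in\mc T$ with
\[
\int_0^T\|\p_uH_t-E_t\|^2\,dt\le\beta^2 .
\]
Let $G=\log[\rho_0(1-\gamma)/(\gamma(1-\rho_0))]$. Write $[a]$ for the point of $[\delta/2,1-\delta/2]$ nearest to $a$. Put
\begin{equation}\label{feedback}
\lambda_e(s)=\log\frac{q_e(s)}{p_{e^-}(s)\;r_e\big([a^n_{s-}],[b^n_{s-}]\big)}\qquad(e\in\mc E_+),
\end{equation}
and $\lambda_e=0$ for $e\notin\mc E_+$. This process is predictable and uniformly bounded. Let $\mc G=\mc G_{G,H,\lambda}$, and let $\bb Q_n$ be the probability measure proportional to $e^{n\mc G}\,\bb P$.

Since $2\mc G\le\mc G_{2G,2H,2\lambda}+C$, Proposition \ref{propid} and the Cauchy--Schwarz inequality give
\[
\bb Q_n(A)\le e^{Cn}\,\bb P(A)^{1/2}\qquad\text{for every event }A.
\]
Thus negligible variables tend to zero in $\bb Q_n$-probability, and $z^n$ is tight under $\bb Q_n$. By Proposition \ref{propup}, its limit points are concentrated on $\{I<\infty\}$.

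Let $G'\in C[0,1]$, $H'\in\mc T$, and let $\mu$ be bounded and predictable. For $|h|\le1$,
\[
\mc G_{G+hG',H+hH',\lambda+h\mu}-\mc G=h\,\mc G'+O(h^2),
\]
with a deterministic bound on the error, where
\begin{align*}
\mc G'={}&\la\rho^n_0-\rho_0,G'\ra+\ell_{H'}(z^n)-\int_0^T\frac2n\sum_x(\p_uH\,\p_uH')(s,\tfrac xn)\,\chi_x(\eta_s)\,ds\\
&+\sum_e\int_0^T\mu_e\,\big[dQ^n_e-\varphi_e(\sigma_s,\eta_s)\,e^{\lambda_e(s)}ds\big].
\end{align*}
By Proposition \ref{propid}, the $\bb Q_n$-expectation of $\exp\{nh\mc G'\}$ is at most $\exp\{Cnh^2+o(n)\}$. Taking $h$ small and of either sign, we conclude that
\begin{equation}\label{lln}
\mc G'\to0\quad\text{in $\bb Q_n$-probability}.
\end{equation}

\emph{Step 2: the limit equations.} Pass to a subsequence along which $z^n$ and the occupation times $\int_0^t\one\{\sigma_s=\sigma\}\,ds$, $\sigma\in\Sigma$, converge jointly in law, and realize the convergence almost surely. Denote the limits by $\tilde z=(\tilde\rho,\tilde Q)$ and $\int_0^t\tilde p_\sigma\,ds$. Let $\tilde F$ and $\tilde q$ be associated with $\tilde z$.

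By Lemma \ref{lemrep}(iii), $(a^n,b^n)$ converges in probability in $L^1(0,T)$ to the traces $(\tilde a,\tilde b)=(\tilde\rho(0),\tilde\rho(1))$. From \eqref{lln} and Lemma \ref{lemrep}(i),(iv) we obtain
\begin{equation}\label{limits}
\tilde\rho_0=\rho_0,\qquad\tilde F=2\chi(\tilde\rho)\,\p_uH,\qquad
\tilde q_e=\tilde p_{e^-}\,\frac{q_e}{p_{e^-}}\,\frac{r_e(\tilde a,\tilde b)}{r_e([\tilde a],[\tilde b])}\quad(e\in\mc E_+).
\end{equation}
Also $\tilde q_e=0$ for $e\notin\mc E_+$. In particular $\tilde q$ is bounded.

Let $w=\tilde\rho-\rho$, and
\[
B=\{s\le T:\ |w_s(0)|+|w_s(1)|>\delta/2\}.
\]
Consider a time $s\notin B$. The last ratio in \eqref{limits} equals one. Moreover $\bar c_\sigma(\tilde a,\tilde b)>0$ for $\sigma\in\Sigma_1$, so $\tilde p$ vanishes on $\Sigma_1$, by Lemma \ref{lemrep}(ii). Since $\tilde q$ is balanced, $\tilde p$ is a stationary law of the chain on $\Sigma_0$ with rates $q_e/p_{e^-}$. Since $q$ is balanced, so is $p$. This chain is irreducible by (D3). Therefore
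\begin{equation}\label{offB}
\tilde p=p\quad\text{and}\quad\tilde q=q\qquad\text{almost everywhere outside }B.
\end{equation}
Consequently $|\tilde q-q|\le C\one_B\le C\|w\|_\infty$. In the rest of the proof, constants depend on $(z,p)$ but not on $H$ or $\beta$.

\emph{Step 3: stability.} We have
\[
\tilde F-F=2\chi(\tilde\rho)(\p_uH-E)+2\big(\chi(\tilde\rho)-\chi(\rho)\big)E,
\]
so $\|\tilde F-F\|\le\|\p_uH-E\|+C\|w\|_\infty$. Lemma \ref{lemL2} gives
\[
\frac d{dt}\|w\|^2\le-\|\p_uw\|^2+C\|\p_uH-E\|^2+C\|w\|_\infty^2 .
\]
For every $h>0$, $\|w\|^2_\infty\le h\|\p_uw\|^2+C_h\|w\|^2$. Since $w_0=0$, Gronwall's inequality yields
\begin{equation}\label{stab}
\sup_t\|w_t\|^2+\int_0^T\big(\|\p_uw_t\|^2+\|w_t\|^2_\infty\big)\,dt\le C\beta^2,\qquad |B|\le C\beta^2 .
\end{equation}
Thus, for $\beta$ small, $\tilde z$ lies almost surely in the interior of $U$.

\emph{Step 4: the cost.} Apply \eqref{lln} with $(G',H',\mu)=(0,H,\lambda)$, and use Lemma \ref{lemrep} once more. We find that $\mc G$ converges in probability to
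\[
S(\rho_0\,|\,\gamma)+\int_0^T\la\chi(\tilde\rho),(\p_uH)^2\ra\,ds+\sum_e\int_0^T\mf s\big(\tilde q_e\,\big|\,\tilde p_{e^-}r_e(\tilde a,\tilde b)\big)\,ds .
\]
The last integrand is bounded, by \eqref{limits}. By \eqref{offB} and \eqref{stab}, the whole expression is at most $I(z,p)+o_\beta(1)$, where $o_\beta(1)$ is deterministic and vanishes with $\beta$.

This holds along every convergent subsequence. So, for any $h>0$ and $\beta$ small, the event $\{z^n\in U,\ \mc G\le I(z,p)+h\}$ has $\bb Q_n$-probability tending to one. As $d\bb P/d\bb Q_n=e^{-n\mc G+o(n)}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thgen}]
The upper bound was proved in Section \ref{s4}. The lower bound for open sets follows from Lemma \ref{lemdense} and Proposition \ref{proplow}. Together they give $I=\hat I$, so $I$ is lower semicontinuous. Its level sets are compact, by exponential tightness and the lower bound \cite[Lemma 1.2.18]{dz}.
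\end{proof}

\begin{proof}[Proof of Corollary \ref{coreig}]
We use the contraction principle. The function $\Phi$ is lower semicontinuous, and it is convex and uniformly superlinear in $q$. So we may minimize it measurably at each time over the balanced $q$ with $\sum_e\Delta_eq_e=j$. The minimum is convex and lower semicontinuous in $j$.

The balanced vectors are those orthogonal to all gradients $(\psi(e^+)-\psi(e^-))_e$. By Fenchel duality, the Legendre transform of the minimum is therefore
\[
\inf_\psi\mf h\Big(a,b,\big(\lambda\cdot\Delta_e+\psi(e^+)-\psi(e^-)\big)_e\Big)=\inf_{f>0}\max_\sigma\frac{(Af)(\sigma)}{f(\sigma)} .
\]
This equals $\Lambda(a,b,\lambda)$, by the Collatz--Wielandt formula.
\end{proof}

\section{The slow site}\label{s6}

\subsection{Large deviations for $\alpha<\infty$}\label{ssfinite}
Take $R=1$, and let the internal state be the occupation of the origin, with $\Sigma_0=\{1\}$ and $\Sigma_1=\{0\}$. The slow moves are the jumps out of the origin, and the fast moves are the jumps into it. Two nontrivial types can occur:
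\begin{itemize}
\item $e_+$, in which the origin emits a particle to site $1$ and is refilled from site $n-1$;
\item $e_-$, its mirror image.
\end{itemize}
Clearly $|J^n-(Q^n_{e_+}-Q^n_{e_-})|\le1/n$.

After an emission, the jump back is enabled. Follow the emitted particle under the exchange dynamics. It performs a simple random walk, and the episode ends at the latest when this walk jumps to the origin. So (D1) holds with $\theta=1/2$. Condition (D3) is trivial.

We compute $r_\pm=r_{e_\pm}$. While the origin is empty, the two half-lines evolve as independent SSEPs with closed boundaries, and each refills the origin at a rate equal to the occupation of its first site. An emission to site $1$ occurs with coefficient $\alpha(1-a)$. After it, that side has not refilled the origin by time $t$ with probability $v_a(t)$. On the other side, which is in equilibrium at density $b$, the refilling time has density
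\[
\bb E_b\Big[\zeta_t(1)\,e^{-\int_0^t\zeta_s(1)ds}\Big]=\bb E_b\Big[\zeta_0(1)\,e^{-\int_0^t\zeta_s(1)ds}\Big]=b\,v_b(t),
\]
by reversibility. In particular $b\int_0^\infty v_b\,dt\le1$, so $\kappa$ is finite except possibly at $(0,0)$. We conclude that
\begin{equation}\label{rpm}
r_+(a,b)=\alpha\,b(1-a)\,\kappa(a,b),\qquad r_-(a,b)=\alpha\,a(1-b)\,\kappa(a,b),
\end{equation}
and that $r_\pm(0,0)=0$. Since $\bar c_0(a,b)=a+b$ vanishes only at $(0,0)$, (D2) holds as well.

The matrix $A$ has size one, and $\Lambda(a,b,\lambda)=\alpha(\kappa\omega)(a,b,\lambda^0-\lambda^1)$. Corollary \ref{coreig} now gives Theorem \ref{thsite} for $\alpha<\infty$.

\subsection{Large deviations for $\alpha=\infty$}
Here we take $z^n=(\rho^n,J^n)$, $J^0=J$ and $J^1=-J$, and we use only the functionals $\mc G^0_G$ and $\mc G^1_H$. The relation $\log M^H_T=n\mc G^1_H+O(1)$ holds for any $g$, and hence so does Proposition \ref{propid} without the term $\mc G^2$.

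Take $H$ independent of time, equal to $1$ near $u=0$ and to $0$ near $u=1$. The martingales $M^{\pm AH}$ control the increments of $\la\rho^n,H\ra-J^n$, as in Subsection \ref{sstight}. So $z^n$ is exponentially tight.

Redefine $\nu_n$ by giving weight $1$ to an occupied origin and weight $g(n)$ to an empty one. This measure is reversible, and
\[
\nu_n(f\,\mf L_nf)=-\mf D(f)-\mf D_0(f),
\]
where $\mf D_0$ is the Dirichlet form of the two bonds at the origin. For large $n$ we have $g(n)\ge1/n$. Thus \eqref{FK} holds with $\frac n4\nu_n(cf^2)$ replaced by $n\mf D_0(f)$. Lemma \ref{lemrep}(iv) and Lemma \ref{lemenergy} follow as before.

The new point is that the two traces agree. Suppose that $\eta(1)\ne\eta(n-1)$. If the origin is occupied, these two variables are exchanged by an emission to the empty neighbor followed by a refill from the other neighbor. If it is empty, they are exchanged by the same two jumps in the opposite order. Each of these jumps has weight $g(n)$ in $\mf D_0$. Since $g$ is bounded,
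\[
\nu_n\big((f^{1,n-1}-f)^2\big)\le C\,\mf D_0(f)/g(n).
\]
So \eqref{swap} holds for the union of the first and the last $\lfloor\eps n\rfloor$ sites, regarded as a single interval, with $\ell\,\mf D(f)$ replaced by
\[
C\Big(\eps+\frac1{ng(n)}\Big)\,n\,\big(\mf D(f)+\mf D_0(f)\big).
\]
As $ng(n)\to\infty$, the proof of Lemma \ref{lemrep}(iii) shows that $\int_0^T|\rho^{n,\eps}_s(0)-\rho^{n,\eps}_s(1)|\,ds$ is negligible. Hence $\hat I(z)<\infty$ implies $\rho_s(0)=\rho_s(1)$ for almost every $s$. The optimization over $G$ and $H$ in Proposition \ref{propup} then gives $\hat I\ge I_\infty$.

For the lower bound, let $I_\infty(z)<\infty$. Extend the path by the periodic heat flow, take a convex combination with $(\rho,J)\equiv(\frac12,0)$, and average in time, subtracting a constant so that $J_0=0$. The whole cost is now convex, and these operations preserve the equality of the traces. Lemma \ref{lemL2} holds on the torus, without boundary terms. So, as in Lemma \ref{lemdense}, we may assume that $\delta\le\rho\le1-\delta$, that $\rho_0$ is continuous, and that $\sup_t\|F_t\|<\infty$.

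Tilt by $\mc G^0_G+\mc G^1_H$, with $G$ and $H$ as in Proposition \ref{proplow}. Any limit point satisfies $I_\infty(\tilde z)<\infty$, $\tilde\rho_0=\rho_0$ and $\tilde F=2\chi(\tilde\rho)\p_uH$. The difference $w=\tilde\rho-\rho$ is periodic, and Step 3 on the torus gives the first bound in \eqref{stab}. Taking $1-u$ as test function in \eqref{weak} shows that $\sup_t|\tilde J_t-J_t|\le C\beta$. Step 4 applies without its last term. This completes the proof of Theorem \ref{thsite}. \qed

\subsection{Hydrodynamics}

\begin{proof}[Proof of Corollary \ref{corhydro}]
By Theorem \ref{thsite}, $I_\alpha$ has a zero, and $(\rho^n,J^n)$ concentrates on its zeros. At a zero, $\rho_0=\gamma$ and $F=0$. For $\alpha=\infty$ this is the periodic heat equation. For $\alpha<\infty$ we have in addition $\dot J=j(\rho(0),\rho(1))$, where
\[
j(a,b)=r_+(a,b)-r_-(a,b)=\alpha\,\kappa(a,b)\,(b-a).
\]
This is \eqref{robin}, and it remains to prove uniqueness.

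The rate $r_+$ equals $\alpha(1-a)$ times the probability that the side of density $b$ refills the origin first. By the monotone coupling of the SSEP, a refilling time decreases stochastically when the density on its side increases. So $r_+$ is nonincreasing in $a$ and nondecreasing in $b$. The opposite holds for $r_-$. Hence $j$ has the same monotonicity as $r_+$.

Let $w=\rho-\tilde\rho$ be the difference of two solutions, with boundary flows $j_s$ and $\tilde\jmath_s$. These flows are bounded, so $\p_tw\in L^2(0,T;(\mc H^1)')$. For a smooth convex $\psi$ with $\psi(0)=0$, the chain rule gives
\[
\int_0^1\psi(w_t)\,du\le\int_0^t(j_s-\tilde\jmath_s)\big[\psi'(w_s(0))-\psi'(w_s(1))\big]ds .
\]
Let $\psi$ tend to the absolute value, with $\psi'$ odd and $|\psi'|\le1$. If $\operatorname{sgn}w_s(0)>\operatorname{sgn}w_s(1)$, then $w_s(0)\ge0\ge w_s(1)$, and so $j_s\le\tilde\jmath_s$. The opposite case is symmetric. The limit of the right side is therefore nonpositive, and $w=0$.

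Next, $v_a(t)\ge e^{-t}$, with equality for $a=1$ and strict inequality for $a<1$ and $t>0$. This gives the comparison of $\kappa$ with $1/2$. As $a\downarrow0$, $v_a(t)$ increases to $v_0(t)$, the probability that a simple random walk started at $1$ has not hit $0$ by time $t$. Since $v_0(t)\sim(\pi t)^{-1/2}$, monotone convergence gives $\kappa\to\infty$ at $(0,0)$.

Finally, let $0<\alpha<\infty$, and suppose that $\rho$ also solves the equation with $\kappa$ replaced by $1/2$. Then the two boundary flows coincide. As $\kappa>1/2$ whenever the traces differ, we get $\rho_t(0)=\rho_t(1)$ for almost every $t$, and the flow vanishes. So $\rho$ is the Neumann solution, which is continuous on $[0,T]\times[0,1]$. This forces $\gamma(0)=\gamma(1)$.
\end{proof}

\section{Open questions and conjectures}\label{s7}

We have not treated Gaussian fluctuations, which are also part of the conjecture in \cite{fgs}. Expanding \eqref{Ialpha} to second order suggests the following, in and out of equilibrium. The fluctuation field should solve the linearization of \eqref{robin}, driven by the usual bulk noise and by an independent noise at the origin of intensity $r_++r_-$.

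Our lower bound uses the randomness of the initial configuration. We expect the same dynamical rate function for deterministic initial data.

If (D2) fails, a single episode can leave the defect stuck for a macroscopic time at degenerate densities. We expect this to lower the rate function. Non-reversible defects that stay active at rates of order one are also outside our framework, because \eqref{form} is then unavailable.

\section{Large deviations of the SSEP with $k$ neighboring slow bonds}\label{s8}

The conjectured conductance $\alpha/2$ came from a comparison with two adjacent slow bonds \cite[Sections 5 and 6]{fgs}. We close by making the same comparison at the level of large deviations. Join the two ends of the bulk by $k$ consecutive bonds of rate $\alpha/n$, with $0<\alpha<\infty$. Let $J^n$ be the normalized net flow into site $1$ through the last of them.

\begin{proposition}
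The pair $(\rho^n,J^n)$ satisfies the large deviation principle with rate function \eqref{Ialpha}, with $\kappa\omega$ replaced by $\Lambda_k$. Here $\Lambda_k(a,b,\lambda)$ is the principal eigenvalue of the generator of the SSEP on $k-1$ sites between reservoirs of densities $b$ and $a$, tilted by $e^{\pm\lambda}$ on the last bond. In particular,
\[
\Lambda_1=\omega,\qquad\Lambda_2=\sqrt{1+\omega}-1 .
\]
\end{proposition}

\begin{proof}
Take $\Sigma=\Sigma_0=\{0,1\}^{k-1}$. All moves are slow, and (D3) is clear. Averaging the rates of the two outer bonds under $\nu_{a,b}$ replaces the bulk by two reservoirs. Mass is conserved, so $J^1=-J^0$ in the limit, and Corollary \ref{coreig} applies.

The formula for $k=1$ is immediate. For $k=2$ the tilted generator is a $2\times2$ matrix with trace $-2$ and determinant
\[
(a+b)(2-a-b)-(b+ae^{-\lambda})\big(1-b+(1-a)e^\lambda\big)=-\omega .\qedhere
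\]
\end{proof}

Two bonds of rate $\alpha/n$ and one bond of rate $\alpha/2n$ have the same hydrodynamic equation. Their boundary Hamiltonians, $\alpha(\sqrt{1+\omega}-1)$ and $\alpha\omega/2$, are different. The Hamiltonian $\alpha\kappa\omega$ of the slow site is linear in $\omega$. A slow site therefore behaves like a \emph{single} slow bond, whose conductance depends on the densities on its two sides.

\begin{thebibliography}{99}

\bibitem{bdgjl} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, \emph{Large deviations of the empirical current in interacting particle systems}, Theory Probab. Appl. \textbf{51} (2007).

\bibitem{mft} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, \emph{Macroscopic fluctuation theory}, Rev. Mod. Phys. \textbf{87} (2015).

\bibitem{bfg} L. Bertini, A. Faggionato and D. Gabrielli, \emph{Large deviations of the empirical flow for continuous time Markov chains}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{51} (2015).

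\bibitem{blm} L. Bertini, C. Landim and M. Mourragui, \emph{Dynamical large deviations for the boundary driven weakly asymmetric exclusion process}, Ann. Probab. \textbf{37} (2009).

\bibitem{dz} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{dhs} B. Derrida, O. Hirschberg and T. Sadhu, \emph{Large deviations in the symmetric simple exclusion process with slow boundaries}, J. Stat. Phys. \textbf{182} (2021).

\bibitem{ffg} M. Franco, T. Franco and P. Gon\c calves, \emph{Finite reservoirs lead to Wentzell boundary conditions for independent random walks and exclusion process}, arXiv:2604.02579.

\bibitem{fgln} T. Franco, P. Gon\c calves, C. Landim and A. Neumann, \emph{Dynamical large deviations for the boundary driven symmetric exclusion process with Robin boundary conditions}, ALEA Lat. Am. J. Probab. Math. Stat.

\bibitem{fgn} T. Franco, P. Gon\c calves and A. Neumann, \emph{Hydrodynamical behavior of symmetric exclusion with slow bonds}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{49} (2013).

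\bibitem{fgs} T. Franco, P. Gon\c calves and G. M. Sch\"utz, \emph{Scaling limits for the exclusion process with a slow site}, Stochastic Process. Appl. \textbf{126} (2016); arXiv:1405.5081.

\bibitem{fn} T. Franco and A. Neumann, \emph{Large deviations for the exclusion process with a slow bond}, Ann. Appl. Probab. \textbf{27} (2017), 3547--3587.

\bibitem{kl} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{kov} C. Kipnis, S. Olla and S. R. S. Varadhan, \emph{Hydrodynamics and large deviation for simple exclusion processes}, Comm. Pure Appl. Math. \textbf{42} (1989).

\bibitem{lms} C. Landim, J. Mangi and B. Salvador, \emph{Exclusion processes with non-reversible boundary: hydrodynamics and large deviations}, preprint.

\bibitem{qrv} J. Quastel, F. Rezakhanlou and S. R. S. Varadhan, \emph{Large deviations for the symmetric simple exclusion process in dimensions $d\ge3$}, Probab. Theory Related Fields \textbf{113} (1999).

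\bibitem{sjss} S. Saha, S. Jangid, K. Sharma and T. Sadhu, \emph{Effect of slow bonds on current fluctuations in the symmetric simple exclusion process}, arXiv:2605.26069.

\end{thebibliography}

\end{document}
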